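\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{hypothesis}{Hypothesis}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{\bf\Large Return probabilities on unimodular random graphs:\\ Optimal annealed and quenched exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a non-amenable graph, the return probability $p_n$ of the random walk is at most $\rho^n$, where $\rho<1$ is the spectral radius. For regular unimodular random graphs, Fr\k{a}czyk, Hayes, Sudan and Zhao improved this bound, in expectation, by some power of $n$.

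We determine the optimal power. Every ergodic unimodular random graph with bounded degrees and $\rho<1$ satisfies $\E[p_n]=O(\rho^nn^{-2/3})$ and, almost surely, $p_n=o(\rho^nn^{-11/9})$. The same holds for networks with bounded weights, and in this class neither exponent can be increased. The proofs rest on the Wronskian of two Green functions and, for the examples, on a percolation description of Green functions on trees.

\medskip\noindent
{\bf AMS Classification (2020):} 05C81, 60K37, 60J45, 05C50
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Return probabilities on transitive and unimodular graphs}

By a \emph{network} we mean an infinite connected graph $G$ with symmetric weights $a(x,y)\ge0$. We write $x\sim y$ when $x\ne y$ and $a(x,y)>0$, while $a(x,x)$ is the weight of a loop at $x$. All our networks are \emph{$\Delta$-bounded} for some finite $\Delta$, meaning that
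$$
a(x,y)\ge1\quad\text{for }x\sim y,\qquad \pi(x):=\sum_ya(x,y)\le\Delta .
$$
The main example is a graph of bounded degree with unit weights.

The random walk on $G$ has transition kernel $P(x,y)=a(x,y)/\pi(x)$ and $n$-step kernel $p_n$. Its \emph{spectral radius}
$$
\rho(G)=\limsup_{n\to\infty}p_n(x,x)^{1/n}
$$
is both the norm of $P$ on $\ell^2(\pi)$ and the top of its spectrum. One has $\rho(G)<1$ exactly when $G$ is non-amenable (see \cite{Woess} for background). The \emph{spectral measure} $\mu_x$ is the probability measure on $[-\rho(G),\rho(G)]$ whose moments are the $p_n(x,x)$. In particular $p_n(x,x)\le\rho(G)^n$.

Nothing better holds for a general graph, since a finite modification of a regular tree can give $\mu_x$ an atom at $\rho(G)$. Homogeneity changes the picture. On a non-amenable transitive graph, the series $\sum_n\rho(G)^{-n}p_n(x,x)$ converges. This goes back to Guivarc'h \cite{Guivarch}; see \cite[Sec.~7]{Woess}. On non-elementary hyperbolic groups the correction to $\rho(G)^n$ has order $n^{-3/2}$ at even times \cite{Gouezel}. Tang \cite{Tang} proved an upper bound of this order for nonunimodular transitive graphs, and conjectured it for all transient transitive graphs.

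Many natural graphs are homogeneous only in law.

\begin{defi}[see \cite{AL}]
A random rooted network $(G,o)$ is \emph{unimodular} if it satisfies the mass transport principle
$$
\E\sum_xf(G,o,x)=\E\sum_xf(G,x,o)
$$
for every measurable $f\ge0$ which is invariant under isomorphisms. It is \emph{ergodic} if all events that do not depend on the root have probability $0$ or $1$.
\end{defi}

This class contains Cayley graphs, local limits of finite graphs, clusters of invariant percolations on Cayley graphs, and Schreier graphs of invariant random subgroups. The top of the spectrum may now be carried by rare regions of $G$. One must therefore distinguish the \emph{annealed} return probability $\E[p_n(o,o)]$ from the \emph{quenched} one, $p_n(o,o)$.

The best general estimate that we know of is due to Fr\k{a}czyk, Hayes, Sudan and Zhao \cite{FHSZ}, who extended the eigenvalue multiplicity bound of \cite{JTYZZ} to unimodular random graphs. For regular graphs with spectral radius $\rho<1$, they proved that
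\begin{equation}\label{eq:FHSZ}
\E\,\mu_o([\rho-\theta,\rho])=O(\theta^c),\qquad\text{and hence}\qquad \E[p_n(o,o)]=O(\rho^nn^{-c}),
\end{equation}
for some $c>0$. This leaves the problem of finding the right exponent. To our knowledge, it was not known whether one exponent works for all such graphs, nor whether it could be $3/2$.

\subsection{Our results: the exponents $2/3$ and $11/9$}

We work under the following assumption. For an ergodic non-amenable network one simply takes $\rho=\rho_0=\rho(G)$.

\begin{hypothesis}[Hyp-$\rho$]
The random network $(G,o)$ is unimodular, and there are constants $\Delta$ and $\rho\le\rho_0<1$ such that, almost surely, $G$ is $\Delta$-bounded and $\rho(G)\le\rho$.
\end{hypothesis}

\noindent The article is organized around the following results.
\begin{itemize}
\item Section \ref{sec:det} deals with a fixed network.
\begin{itemize}
\item Proposition \ref{prop:wronskian} draws three inequalities from the conservation of the Wronskian of two Green functions.
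\item Proposition \ref{prop:tree} builds trees with loops whose Green function is given by the connection probabilities of a percolation.
\end{itemize}
\item Section \ref{sec:random} deals with unimodular random networks.
\begin{itemize}
\item Theorem \ref{th:upper} states that, under Hyp-$\rho$,
$$
\E[p_n(o,o)]\le C\rho^nn^{-2/3}
\qquad\text{and}\qquad
p_n(o,o)=o\big(\rho^nn^{-11/9}\big)\quad\text{a.s.},
$$
where $C$ depends only on $\Delta$ and $\rho_0$. Thus \eqref{eq:FHSZ} holds with $c=2/3$, and regularity is not needed.
\item Theorem \ref{th:lower} shows that both exponents are optimal. For each $\eps>0$, both bounds fail on some ergodic unimodular random tree with loops when the exponents are increased by $\eps$. In particular the $n^{-3/2}$ bound does not extend to unimodular networks, even in the quenched sense.
\end{itemize}
\item The loops in Theorem \ref{th:lower} have real weights. In the Appendix we show that, for estimates with a uniform constant, $2/3$ is already optimal among unweighted regular graphs with loops.
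\end{itemize}

\begin{rem}
The quenched bound implies $\sum_n\rho^{-n}p_n(o,o)<\infty$ almost surely, which is the analogue of Guivarc'h's theorem. What is new here is the rate. Convergence alone can also be reached through the link between the Liouville property and amenability \cite{Kaimanovich}. See \cite{GL} for related results on invariant random subgroups.
\end{rem}

\subsubsection*{Connection with positive eigenvectors}

The Green function $g_x$ is a positive eigenvector of $P$ away from $x$. A ratio $g_y/g_x$ is therefore harmonic, away from $x$ and $y$, for the Doob transform of $P$ by $g_x$. The associated current is the Wronskian of $g_x$ and $g_y$, and its total flux is only $g(x,y)$.

Non-amenability works in the opposite direction: it prevents the Green functions from being locally proportional to one another. Both upper bounds come from comparing these two facts by mass transport. The comparison is expressed through the sum $\sum_yg(x,y)^2$, which is also the central quantity in \cite{Gouezel}.

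\section{Green functions: deterministic networks}\label{sec:det}

In the first two subsections, $G$ is a fixed $\Delta$-bounded network, $\rho(G)\le\rho<\lambda<1$, and $\theta=\lambda-\rho$. Note that $\rho\ge1/\Delta$, because $p_2(x,x)\ge\Delta^{-2}$. Sums over $z\sim z'$ run over ordered pairs.

\subsection{Preliminaries}

The operator $Hf(x)=\lambda\pi(x)f(x)-\sum_ya(x,y)f(y)$ is bounded and self-adjoint on the unweighted space $\ell^2(G)$, and $H\ge\theta\pi\ge\theta$. Its inverse has the positive symmetric kernel
\begin{equation}\label{eq:green}
g(x,y)=g_y(x)=\frac1{\pi(y)}\sum_{n\ge0}\lambda^{-n-1}p_n(x,y).
\end{equation}
Thus $Hg_y=\one_y$. We set $b(x)=\sum_yg(x,y)^2$. By \eqref{eq:green},
\begin{equation}\label{eq:bubble}
\pi(x)\sum_y\pi(y)g(x,y)^2=\sum_{n\ge0}(n+1)\lambda^{-n-2}p_n(x,x)=\int\frac{\mu_x(dt)}{(\lambda-t)^2},
\end{equation}
and this quantity lies between $b(x)$ and $\Delta^2b(x)$.

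\begin{lem}\label{lem:basic}
For all vertices $x,y,z$ and all $z'\sim z$,
\begin{gather}
\theta\, b(x)\le g(x,x)\le1/\theta,\label{eq:apriori}\\
g_y(z')\le\Delta\, g_y(z),\label{eq:harnack}\\
g(x,z)g(z,y)\le g(z,z)g(x,y),\label{eq:triangle}\\
\mu_x([\rho-\theta,\rho])\le4\Delta^2\theta^2b(x).\label{eq:mu}
\end{gather}
Moreover, if $n\ge1$ and $\theta\le1/n$, then
\begin{equation}\label{eq:pn}
\sup_{k\ge n}\rho^{-k}p_k(x,x)\le4\Delta^2e^{\Delta}\,n^{-2}\,b(x).
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
The operator inequalities $\theta H^{-2}\le H^{-1}\le1/\theta$ give \eqref{eq:apriori}, and $Hg_y(z)\ge0$ gives \eqref{eq:harnack}. For \eqref{eq:triangle}, keep only the paths from $x$ to $y$ that visit $z$, and split them at their first visit. Inequality \eqref{eq:mu} follows from \eqref{eq:bubble}.

Finally, let $j\le n\le k$ with $j$ even. Then $\rho^{-k}p_k(x,x)\le\rho^{-j}p_j(x,x)\le e^\Delta\lambda^{-j}p_j(x,x)$. Multiply by $j+1$, sum over such $j$, and use \eqref{eq:bubble} to get \eqref{eq:pn}.
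\end{proof}

The next lemma is the classical ground state transform, used as in Agmon's method \cite{Agmon}.

\begin{lem}\label{lem:agmon}
For every vertex $y$ and every real function $\varphi$ with $\varphi(y)=0$,
$$
\theta\sum_xg_y(x)^2\varphi(x)^2\le\frac12\sum_{z\sim z'}a(z,z')g_y(z)g_y(z')\big(\varphi(z')-\varphi(z)\big)^2.
$$
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:agmon}]
Suppose first that $\varphi$ is bounded. Expanding the square shows that the right-hand side equals $\langle\varphi g_y,H(\varphi g_y)\rangle-\langle\varphi^2g_y,Hg_y\rangle$. The second term vanishes, and $H\ge\theta$. In general, truncate $\varphi$ at $\pm N$, which does not increase the right-hand side, and let $N\to\infty$.
\end{proof}

\subsection{The Wronskian of two Green functions}

Define
\begin{align*}
W_{xy}(z,z')&=g_x(z)g_y(z')-g_x(z')g_y(z),\\
\ell(x,y)&=\log\frac{g(x,x)g(y,y)}{g(x,y)^2},\qquad
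\iota(z,z')=1-\frac{\langle g_z,g_{z'}\rangle}{\sqrt{b(z)b(z')}}.
\end{align*}
Here $\ell\ge0$ by \eqref{eq:triangle}, and $\iota\in[0,1]$ measures the angle between $g_z$ and $g_{z'}$.

\begin{prop}\label{prop:wronskian}
Let $x,y$ be vertices and $r=g_y/g_x$. For every $t>0$,
\begin{equation}\label{eq:cut}
\sum_{z\sim z':\ r(z)\le t\le r(z')}W_{xy}(z,z')\le2g(x,y),
\end{equation}
and all terms of this sum are non-negative. Furthermore,
\begin{equation}\label{eq:energy}
\sum_{z\sim z'}\frac{W_{xy}(z,z')^2}{g(z,z)}\le2\Delta\,g(x,y)^2\ell(x,y),
\end{equation}
and, if $x\sim y$,
\begin{equation}\label{eq:angle}
g(x,x)\,\iota(x,y)\le2\Delta .
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:wronskian}]
The flow $aW_{xy}$ is antisymmetric, and it is summable because $g_x,g_y\in\ell^2$. The equations $Hg_x=\one_x$ and $Hg_y=\one_y$ give
$$
\sum_{z'}a(z,z')W_{xy}(z,z')=g(x,y)\big(\one_x(z)-\one_y(z)\big).
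$$
Summing by parts, we get for every bounded function $\Phi$
\begin{equation}\label{eq:parts}
\frac12\sum_{z\sim z'}a(z,z')W_{xy}(z,z')\big(\Phi(z')-\Phi(z)\big)=g(x,y)\big(\Phi(y)-\Phi(x)\big).
\end{equation}
Observe that $W_{xy}(z,z')$ has the sign of $r(z')-r(z)$. Adding the identities \eqref{eq:parts} for $\Phi=\one_{\{r>t\}}$ and $\Phi=\one_{\{r\ge t\}}$ yields \eqref{eq:cut}.

By \eqref{eq:triangle} we have $r(x)\le r\le r(y)$, and $r(y)/r(x)=e^{\ell(x,y)}$. So we may take $\Phi=\log r$, and the right-hand side of \eqref{eq:parts} becomes $g(x,y)\ell(x,y)$. Put $A=g_x(z)g_y(z')$ and $A'=g_x(z')g_y(z)$. By \eqref{eq:harnack} and \eqref{eq:triangle}, both numbers are at most $\Delta g(z,z)g(x,y)$. Hence
$$
W_{xy}(z,z')\big(\Phi(z')-\Phi(z)\big)=(A-A')\log\frac A{A'}\ge\frac{(A-A')^2}{\max(A,A')}\ge\frac{W_{xy}(z,z')^2}{\Delta g(z,z)g(x,y)},
$$
which proves \eqref{eq:energy}.

Now let $x\sim y$. From $\langle g_x,g_y\rangle\ge r(x)b(x)$ and $b(y)\le r(y)^2b(x)$ we get $\iota(x,y)\le1-e^{-\ell(x,y)}\le\ell(x,y)$. By \eqref{eq:cut} with $t=r(x)$,
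$$
g(x,y)^2\big(e^{\ell(x,y)}-1\big)=W_{xy}(x,y)\le2g(x,y).
$$
Thus $\ell(x,y)\le2/g(x,y)\le2\Delta/g(x,x)$, and \eqref{eq:angle} follows.
\end{proof}

\subsection{Percolation description of Green functions on trees}\label{sec:perc}

On a tree, the diagonal of the Green function satisfies a closed system of equations, due to Aomoto \cite{Aomoto}. We read this system backwards: we prescribe the diagonal and solve for the loops.

Let $K$ be a finite connected graph with degrees at least $3$, whose vertices carry \emph{labels} $\gamma_x>0$. For each edge $xy$, define $\omega_{xy}\in(0,1)$ and $u_{xy}>0$, and for each vertex define $V(x)$, by
$$
\frac{\omega_{xy}}{(1-\omega_{xy})^2}=\gamma_x\gamma_y,\qquad u_{xy}=\frac{\omega_{xy}}{1-\omega_{xy}},\qquad V(x)=\frac1{\gamma_x}\Big(1+\sum_{y\sim x}u_{xy}\Big).
$$
Note that $u_{xy}(1+u_{xy})=\gamma_x\gamma_y$. These relations imply
\begin{equation}\label{eq:omega}
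\tfrac14\min(1,\gamma_x\gamma_y)\le\omega_{xy}\le\gamma_x\gamma_y,\qquad
\frac{u_{xy}}{\gamma_x}\le\min\Big(\gamma_y,\sqrt{\gamma_y/\gamma_x}\Big).
\end{equation}

From now on a \emph{walk} in $K$ is always non-backtracking, and its \emph{weight} is the product of the $\omega$'s along it. Walks lift to geodesics in the universal cover of $K$. We write $\tau(x,y)$ for the weight of the geodesic between two vertices of the cover. It is the probability that $x$ and $y$ are connected in the percolation with parameters $\omega$.

\begin{defi}
The labelled graph $K$ is \emph{admissible} if $V\le\deg/2$ and the total weight of all walks is finite. In that case, $T(K)$ is the universal cover of $K$ with unit weights on the edges and a loop of weight $\deg(x)-2V(x)$ at each vertex $x$.
\end{defi}

Rooted above a uniform vertex of $K$, the network $T(K)$ is unimodular, as one sees by reversing walks.

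\begin{prop}\label{prop:tree}
If $K$ is admissible, then $\rho(T(K))\le1/2$. At $\lambda=1/2$ the series \eqref{eq:green} converges, and
$$
g(x,y)^2=\gamma_x\gamma_y\,\tau(x,y).
$$
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:tree}]
At $\lambda=1/2$ we have $Hf(x)=V(x)f(x)-\sum_{z\sim x}f(z)$. Fix $y$ and let $f(x)=\sqrt{\gamma_x\gamma_y\tau(x,y)}$. For $z\sim x$, the ratio $f(z)/f(x)$ equals $(1+u_{xz})/\gamma_x$ if $z$ is closer to $y$ than $x$ is, and $u_{xz}/\gamma_x$ otherwise. Therefore $Hf=\one_y$, that is, $f=2Pf+2\cdot\one_y/\pi(y)$. Iterating gives $g_y\le f$. So \eqref{eq:green} converges and $\rho(T(K))\le1/2$.

The difference $f-g_y$ lies in $\ell^2$ and satisfies $P(f-g_y)=(f-g_y)/2$. If it were non-zero at some $x$, then $\mu_x$ would have an atom at $1/2$, and $g(x,x)$ would be infinite. Hence $f=g_y$.
\end{proof}

\section{Green functions: unimodular random networks}\label{sec:random}

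In the first two subsections we assume Hyp-$\rho$ and take $0<\theta\le\theta_0:=(1-\rho_0)/2$, so that $\lambda\le1-\theta_0$. Constants $c,C>0$ depend only on $\Delta$ and $\rho_0$. We write $\|X\|_s=(\E|X|^s)^{1/s}$ for $s>0$, and
$$
\mathcal B=\E[b(o)].
$$
By \eqref{eq:apriori}, $g$ and $b$ are bounded for each fixed $\theta$.

\subsection{The annealed exponent}

\begin{prop}\label{prop:annealed}
There exists $\sigma\in(1,2]$, depending only on $\Delta$ and $\rho_0$, such that
$$
\|g(o,o)\|_\sigma^4\le C\mathcal B .
$$
Consequently $\|g(o,o)\|_\sigma\le C\theta^{-1/3}$ and $\mathcal B\le C\theta^{-4/3}$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:annealed}]
Choose $\sigma\in(1,2]$ with $(1-\theta_0)\Delta^{\sigma-1}<1$. Consider the upper envelope $M(z)=\max_xg_x(z)$. The maximum is attained at finitely many $x$, since $g_z\in\ell^2$. Let $\xi(z)$ be a maximizer. We break ties with i.i.d.\ uniform marks on the vertices, which preserves unimodularity. For $z\sim z'$ put
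$$
e(z,z')=M(z')-g_{\xi(z)}(z').
$$
By \eqref{eq:harnack}, $0\le e(z,z')\le M(z')\le\Delta M(z)$.

We first show that $e$ cannot be small compared with $M$. With $x=\xi(z)$, the inequality $Hg_x\ge0$ and \eqref{eq:harnack} give
$$
\sum_{z'}a(z,z')g_x(z')^\sigma\le\lambda\Delta^{\sigma-1}\pi(z)M(z)^\sigma .
$$
Since $M(z')^\sigma-g_x(z')^\sigma\le\sigma M(z')^{\sigma-1}e(z,z')$, it follows that
$$
\sum_{z'}a(z,z')M(z')^\sigma\le\lambda\Delta^{\sigma-1}\pi(z)M(z)^\sigma+CM(z)^{\sigma-1}\sum_{z'\sim z}e(z,z').
$$
At $z=o$, the left-hand side has expectation $\E[\pi(o)M(o)^\sigma]$ by mass transport. We absorb the first term on the right and apply H\"older's inequality:
\begin{equation}\label{eq:envelope}
\|M(o)\|_\sigma^4\le C\Big\|\sum_{z\sim o}e(o,z)\Big\|_\sigma^4\le C\,\E\sum_{z\sim o}e(o,z)^4 .
\end{equation}

Next we bound $e$ by a Wronskian. Let $z\sim z'$, $x=\xi(z)$ and $y=\xi(z')$. The ratio $r=g_y/g_x$ satisfies $r(z)\le1\le r(z')$, and
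$$
W_{xy}(z,z')=M(z)M(z')-g_x(z')g_y(z)\ge M(z)e(z,z')\ge e(z,z')^2/\Delta .
$$
By \eqref{eq:cut}, the sum of $e(z,z')^4$ over all $z\sim z'$ with given values of $x$ and $y$ is thus at most $4\Delta^2g(x,y)^2$. Let each $z$ send mass $\sum_{z'\sim z}e(z,z')^4$ to $\xi(z)$. A vertex $x$ receives at most $4\Delta^2b(x)$, so the right-hand side of \eqref{eq:envelope} is at most $C\mathcal B$.

As $g(o,o)\le M(o)$, this proves the first claim. The other two follow from $\theta\mathcal B\le\|g(o,o)\|_\sigma$, which is a consequence of \eqref{eq:apriori}.
\end{proof}

\subsection{The quenched exponent}

The second inequality controls the typical value of $b(o)$ by its mean.

\begin{prop}\label{prop:quenched}
We have
$$
\|b(o)\|_{1/2}^3\le C\,\mathcal B/\theta .
$$
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:quenched}]
Introduce
$$
\mathcal I=\E\sum_{z\sim o}b(o)\iota(o,z)<\infty,\qquad \mathcal D=\E\sum_yg(o,y)^2\ell(o,y).
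$$
We shall prove
\begin{equation}\label{eq:three}
\|b(o)\|_{1/2}\le C\mathcal I,\qquad \mathcal I^2\le C\mathcal D,\qquad \mathcal D^2\le C\mathcal B\,\mathcal I/\theta .
\end{equation}
The last two inequalities give $\mathcal I^3\le C\mathcal B/\theta$, and the first one then concludes. We freely use that $b(z')\le\Delta^2b(z)$ for $z\sim z'$.

\smallskip\noindent\emph{First inequality.} Multiply $Hg_y(o)\ge0$ by $g_y(o)$, sum over $y$, and divide by $\sqrt{b(o)}$. This gives
$$
\sum_za(o,z)\sqrt{b(z)}\,\big(1-\iota(o,z)\big)\le\lambda\pi(o)\sqrt{b(o)}.
$$
By mass transport, $\E\sum_za(o,z)\sqrt{b(z)}=\E[\pi(o)\sqrt{b(o)}]$. Since $\iota(o,o)=0$ and $\iota\le1$, we deduce
$$
\theta_0\,\E\sqrt{b(o)}\le C\,\E\sum_{z\sim o}\sqrt{b(o)}\,\iota(o,z)\le C\sqrt{\mathcal I}.
$$

\noindent\emph{Second inequality.} For $z\sim z'$, Lagrange's identity reads
$$
\sum_{x,y}W_{xy}(z,z')^2=2\big(b(z)b(z')-\langle g_z,g_{z'}\rangle^2\big)\ge2b(z)b(z')\iota(z,z').
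$$
Let $z$ send mass $\sum_y\sum_{z'\sim z}W_{xy}(z,z')^2/g(z,z)$ to each vertex $x$. Bounding the mass received with \eqref{eq:energy}, we obtain
$$
\E\sum_{z\sim o}\frac{b(o)^2\iota(o,z)}{g(o,o)}\le C\mathcal D .
$$
The Cauchy--Schwarz inequality and \eqref{eq:angle} now yield
$$
\mathcal I^2\le\E\bigg[\sum_{z\sim o}\frac{b(o)^2\iota(o,z)}{g(o,o)}\bigg]\;\E\bigg[\sum_{z\sim o}g(o,o)\iota(o,z)\bigg]\le C\mathcal D .
$$

\noindent\emph{Third inequality.} Set $h_y(x)=g_y(x)/\sqrt{b(x)}$ and $\varphi_y(x)=\log\big(h_y(y)/h_y(x)\big)$. Then
$$
\varphi_y(y)=0,\qquad \varphi_y(x)+\varphi_x(y)=\ell(x,y).
$$
Since $st\log^2(s/t)\le(s-t)^2$ for $s,t>0$, we have
\begin{align*}
\sum_yg_y(z)g_y(z')\big(\varphi_y(z')-\varphi_y(z)\big)^2
&\le\sqrt{b(z)b(z')}\sum_y\big(h_y(z')-h_y(z)\big)^2\\
&=2\sqrt{b(z)b(z')}\,\iota(z,z').
\end{align*}
Apply Lemma \ref{lem:agmon} with $y=o$ and $\varphi=\varphi_o$, take expectations, and exchange the roles of $y$ and $z$ by mass transport. We get
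$$
\theta\,\E\sum_xg(o,x)^2\varphi_o(x)^2\le C\mathcal I .
$$
One more mass transport and the Cauchy--Schwarz inequality give
$$
\mathcal D\le2\,\E\sum_xg(o,x)^2|\varphi_o(x)|\le C\sqrt{\mathcal B\,\mathcal I/\theta}.
$$
This establishes \eqref{eq:three}.
\end{proof}

\begin{rem}
If $b(o)$ is deterministic, Proposition \ref{prop:quenched} reads $b(o)\le C\theta^{-1/2}$. This corresponds to the exponent $3/2$, and it is attained on regular trees. Smaller exponents thus come entirely from the gap between the mean of $b(o)$ and its typical value.
\end{rem}

We can now prove the upper bounds.

\begin{thm}\label{th:upper}
Assume Hyp-$\rho$. There are $c,C>0$, depending only on $\Delta$ and $\rho_0$, such that for all $\theta>0$ and $n\ge1$,
\begin{gather*}
\E\,\mu_o([\rho-\theta,\rho])\le C\theta^{2/3+c},\qquad
\E[p_n(o,o)]\le C\rho^nn^{-2/3-c},\\
\|p_n(o,o)\|_{1/2}\le C\rho^nn^{-11/9-c}.
\end{gather*}
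Moreover, $n^{11/9}\rho^{-n}p_n(o,o)\to0$ almost surely.
\end{thm}

\begin{proof}[Proof of Theorem \ref{th:upper}]
We may assume $\theta\le\theta_0$. Let $X=\theta b(o)\le g(o,o)$. Propositions \ref{prop:annealed} and \ref{prop:quenched} give $\|X\|_\sigma\le C\theta^{-1/3}$ and $\|X\|_{1/2}\le C\theta^{2/9}\le C$. With $\eta=(\sigma-1)/(2\sigma-1)$, H\"older's inequality yields
$$
\theta\mathcal B=\|X\|_1\le\|X\|_{1/2}^{\eta}\|X\|_\sigma^{1-\eta}\le C\theta^{-1/3+\eta/3}.
$$
Put $c=\eta/9$ and use Proposition \ref{prop:quenched} again:
$$
\mathcal B\le C\theta^{-4/3+3c},\qquad \|b(o)\|_{1/2}\le C\theta^{-7/9+c}.
$$
The three estimates follow from \eqref{eq:mu}, and from \eqref{eq:pn} with $\theta=\theta_0/n$.

The same argument bounds $Y_k=\sup_{n\ge2^k}\rho^{-n}p_n(o,o)$ and shows that $\sum_k\E[(2^{11k/9}Y_k)^{1/2}]$ is finite. Hence $2^{11k/9}Y_k\to0$ almost surely.
\end{proof}\begin{cor}\label{cor:finite}
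Consider finite connected graphs with degrees at most $\Delta$ and sizes tending to infinity. Suppose that the second largest eigenvalue of $P$ tends to $\rho<1$. Then the upper limit of the proportion of eigenvalues in $[\rho-\theta,1]$ is at most $C(\Delta,\rho)\,\theta^{2/3}$.
\end{cor}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
Along a subsequence the graphs converge locally to a unimodular $(G,o)$, and their eigenvalue distributions converge weakly to $\E\mu_o$. This measure is carried by $[-1,\rho]$, so Hyp-$\rho$ holds. We conclude with Theorem \ref{th:upper} and the portmanteau theorem.
\end{proof}

\subsection{The case of layered trees: optimality}

\begin{thm}\label{th:lower}
For every $\eps>0$ there exist $\Delta$ and an ergodic unimodular random $\Delta$-bounded network with spectral radius $\rho=1/2$ such that
$$
\limsup_{n\to\infty}n^{2/3+\eps}\rho^{-n}\,\E[p_n(o,o)]=\infty
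\quad\text{and}\quad
\limsup_{n\to\infty}n^{11/9+\eps}\rho^{-n}p_n(o,o)=\infty\ \text{ a.s.}
$$
This network is a tree with unit edge weights and weighted loops.
\end{thm}

We use the notions of Section \ref{sec:perc}, and first produce a large return probability at a single time scale. The idea is to let a nearly critical percolation feed rare vertices with a very large label.

Fix an integer $q\ge3$ and put $Q=32q$. Let $K$ be an admissible graph with a marked vertex $*$. We assume that $\gamma_*\le1$, and that the non-trivial walks from $*$ to $*$ have total weight at most $1/8$. For $m\ge2$ and $s\in[Q^{-1},Q^{-1/2}]$, the graph $K^{m,s}$ is built as follows.
\begin{itemize}
\item Start from a finite rooted tree with layers $0,\dots,13m$. A vertex of layer $j$ has $8q$ children if $j<9m$, it has $8Q$ children if $9m\le j<12m$, and it has $2$ children if $12m\le j<13m$. These edges are called \emph{vertical}.
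\item On each of the layers $12m,\dots,13m$, add an arbitrary $8Q$-regular graph. Its edges are called \emph{horizontal}.
\item Give the vertices of layer $j$ the label
$$
\gamma_j=\begin{cases}q^{2(9m-j)},&\text{for }j\le9m,\\ 1/Q,&\text{for }9m<j<13m,\\ s,&\text{for }j=13m.\end{cases}
$$
\item Join each vertex of layer $13m$ by an edge to the marked vertex of its own copy of $K$. These copies keep their labels, and together they form layer $13m+1$.
\end{itemize}
Let $N_j$ be the size of layer $j$. For $j\le13m$, the labelled universal cover looks the same from all vertices above layer $j$.

\begin{prop}\label{prop:scale}
Let $11/9<\alpha<2$. There exists $q$, depending only on $\alpha$, with the following property. For every $K$ as above and all large $m$, one can choose $s=s(m)$ so that $K^{m,s}$ is admissible and so that, for $v\in T(K^{m,s})$ above layer $13m$,
$$
\Lambda_m:=\sup_{n\ge0}\,(n+1)^\alpha2^np_n(v,v)\xrightarrow[m\to\infty]{}\infty .
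$$
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:scale}]
We write $X\preceq Y$ if $X\le C_1C_0^mY$, where $C_0$ is an absolute constant and $C_1$ may depend on $q$, $K$ and $\alpha$, but not on $m$.

\smallskip\noindent\emph{Step 1: the loops are non-negative.} We bound $V$ with \eqref{eq:omega}. In layers $j\le9m$ we find $V\le1+q+8\le4q\le\deg/2$. In layers $9m<j\le13m$, all neighbours have labels at most $Q^{-1/2}$, except possibly one whose label is at most $1$. So there
$$
V\le Q+1+(8Q+3)Q^{-1/2}\le4Q\le\deg/2 .
$$
At a marked vertex, the new edge adds $1$ to the degree and at most $s\le1/2$ to $V$.

\smallskip\noindent\emph{Step 2: choice of $s$.} A walk with both ends in layers $12m,\dots,13m$ is a sequence of \emph{moves} of four kinds: vertical steps between these layers, horizontal steps, excursions into a copy of $K$, and excursions from layer $12m$ towards the root. For upper bounds, we may ignore the non-backtracking constraint between consecutive moves.

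From a given vertex, excursions into $K$ weigh at most $1/8$ in total. An excursion towards the root goes straight up to some layer and then straight down. We distinguish according to whether this layer has index greater than $9m$ or not. By \eqref{eq:omega}, such excursions weigh at most
$$
\sum_{l\ge1}(8Q)^lQ^{-4l}+2(8q)^{9m}(8Q)^{3m}Q^{2-12m}=\frac8{Q^3-8}+2^{1-9m}Q^2,
$$
which is at most $1/8$ for large $m$.

Let $\chi(s)$ be the total weight of the walks from a given vertex of layer $13m$ to that layer, including the trivial walk. If $s=1/Q$, the moves from any vertex weigh at most $8/Q+1/8+3/Q^2\le1/2$, so $\chi\le2$. If $s=Q^{-1/2}$, horizontal edges of layer $13m$ have $\omega\ge1/(4Q)$, so $\chi=\infty$.

The graph $K^{m,s}$ is connected with degrees at least $3$, so its weighted non-backtracking matrix is irreducible. By the Perron--Frobenius theorem, $\chi$ is a continuous function with values in $[1,\infty]$, and it is finite exactly when the total weight of all walks is finite. We can therefore choose $s$ such that
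$$
\chi=q^{4m},
$$
and $K^{m,s}$ is then admissible.

We record one more estimate. Consider the moves within layers $12m,\dots,13m-1$, and multiply the weight of each vertical step by $q^2$. The moves from any vertex still weigh at most $8/Q+1/8+3q^2/Q^2\le1/2$. Hence, for $12m\le i,j<13m$, the walks from a given vertex of layer $i$ to layer $j$ which avoid layer $13m$ have total weight at most
\begin{equation}\label{eq:insulation}
2q^{-2|i-j|}.
\end{equation}

\noindent\emph{Step 3: a first moment.} Let $S_1=\sum_y\gamma_y\tau(v,y)$. Among the walks counted by $\chi$, consider those whose last step is vertical. Splitting them at their previous visit to layer $13m$ and using \eqref{eq:insulation}, we see that they weigh at most $4\chi/Q^2\le\chi/2$.

Each of the other walks can be continued straight up to the root. By \eqref{eq:omega}, this continuation weighs at least $4^{-13m}Q^{-8m}$. Since the root has label $q^{18m}$,
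\begin{equation}\label{eq:S1}
S_1\succeq q^{4m}q^{-8m}q^{18m}=q^{14m}.
\end{equation}

\noindent\emph{Step 4: walks between layers.} Let $R(i,j)$ be the maximum, over starting vertices in layer $i$, of the total weight of the walks ending in layer $j$. Define $R^\downarrow(i,j)$ in the same way, keeping only the walks that do not start by a step to the parent. Set
$$
\phi_j=\begin{cases}1,&\text{for }j\le9m,\\ q^{-2(j-9m)},&\text{for }9m\le j\le12m,\\ q^{-6m+2(j-12m)},&\text{for }12m\le j\le13m+1.\end{cases}
$$
Since $q^{\min(j,12m)}\preceq N_j\preceq q^{\min(j,12m)}$, we have
\begin{equation}\label{eq:sizes}
N_j\phi_j^2\succeq1\ \text{ for all }j,\qquad N_{12m}\phi_{12m}^2\preceq1,\qquad N_j\phi_j^3\preceq1\ \text{ for }j\ge12m.
\end{equation}
We claim that
\begin{equation}\label{eq:R}
R(i,j)\preceq\phi_iN_j\phi_j\ \text{ for all }i,j,\qquad
R^\downarrow(i,j)\preceq\frac{N_j\phi_j}{N_i\phi_i}\ \text{ for }i<12m.
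\end{equation}

Suppose first that $i,j\ge12m$. Split a walk at its first and last visits to layer $13m$, if there are any. The pieces inside a copy of $K$ have total weight $\preceq1$. With \eqref{eq:insulation}, we get
$$
R(i,j)\preceq1+q^{-2(13m-i)}\,\chi\,q^{-2(13m-j)}\preceq q^{2(i-12m)+2(j-12m)}\preceq\phi_iN_j\phi_j .
$$

For $k\le i\le12m$, a straight vertical walk between layers $k$ and $i$ weighs $\preceq\phi_i/\phi_k$. So, for $i,j\le12m$, the walks from a vertex of layer $i$ which go straight up and then straight down to layer $j$ have total weight
\begin{equation}\label{eq:updown}
\preceq\sum_{k\le\min(i,j)}\frac{N_j}{N_k}\,\frac{\phi_i\phi_j}{\phi_k^2}\preceq\phi_iN_j\phi_j .
\end{equation}
This covers all walks that stay in layers $<12m$. Any other walk is split at its first and last visits to layers $\ge12m$. The middle piece was treated above, and the outer pieces, when present, are bounded by \eqref{eq:updown}. Each junction costs a factor $N_{12m}\phi_{12m}^2\preceq1$. This proves the first part of \eqref{eq:R}.

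A walk counted by $R^\downarrow(i,j)$ goes straight down until it stops or reaches layer $12m$. Hence
$$
R^\downarrow(i,j)\preceq\frac{N_j\phi_j}{N_i\phi_i}+\frac{N_{12m}\phi_{12m}}{N_i\phi_i}R(12m,j)\preceq\frac{N_j\phi_j}{N_i\phi_i},
$$
which is the second part.

\smallskip\noindent\emph{Step 5: a second moment.} Let
$$
S_2=\sum_{y,z}\gamma_y\gamma_z\,\tau(w,v)\tau(w,y)\tau(w,z),
$$
where $w$ is the median of $v,y,z$ in the tree. As in the tree graph inequalities of \cite{AN}, we sum over $w$ last. Reversing the walk from $v$ to $w$ shows that $N_{13m}S_2$ is a sum over vertices $w$ of $K^{m,s}$ and over triples of walks from $w$. The first walk ends in layer $13m$, the other two are weighted by the labels of their endpoints, and no two of them start with the same edge.

In particular, at most one of the three walks starts towards the parent of $w$. Note also that $\sum_y\phi_{j(y)}\gamma_y\preceq q^{18m}$, where $y$ runs over $K^{m,s}$ and $j(y)$ is its layer. From \eqref{eq:R} and \eqref{eq:sizes} we obtain
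\begin{equation}\label{eq:S2}
S_2\preceq\phi_{13m}\,q^{36m}\bigg(\sum_{i<12m}\frac1{N_i\phi_i}+\sum_{i\ge12m}N_i\phi_i^3\bigg)\preceq q^{32m}.
\end{equation}

\noindent\emph{Step 6: conclusion.} Put $A_k=\sum_n(n+1)^k2^np_n(v,v)$. By \eqref{eq:green}, $A_1$ is comparable to $\sum_yg(v,y)^2$, and $A_2$ to $\sum_{y,z}g(v,y)g(y,z)g(z,v)$, with constants depending only on $q$ and $K$. By Proposition \ref{prop:tree}, these two sums equal $sS_1$ and $sS_2$.

Let $N=2A_2/A_1$. The terms with $n+1>N$ contribute at most half of $A_1$, so
$$
\frac{A_1}2\le\Lambda_m\sum_{1\le k\le N}k^{1-\alpha}\le\frac{\Lambda_mN^{2-\alpha}}{2-\alpha}.
$$
Together with \eqref{eq:S1} and \eqref{eq:S2}, this gives
$$
\Lambda_m\succeq S_1^{3-\alpha}S_2^{\alpha-2}\succeq q^{(18\alpha-22)m}.
$$
Since $18\alpha>22$, it suffices to choose $q$ with $q^{18\alpha-22}>C_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
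We may assume $\eps\le1$. Take $\alpha=11/9+\eps/4$, let $q$ be given by Proposition \ref{prop:scale}, and let $\Delta=2(8Q+4)$. We construct admissible graphs $K_0,K_1,\dots$ and integers $n_1,n_2,\dots\ge1$ with two properties.
\begin{itemize}
\item The degrees of $K_k$ are at most $8Q+4$, and some vertex has degree at most $8Q+3$ and label at most $1$.
\item For each $1\le j\le k$, the inequality
\begin{equation}\label{eq:good}
p_{n_j}(o,o)\ge j\,2^{-n_j}n_j^{-\alpha}
\end{equation}
fails with probability strictly less than $2^{-j}$ in the unimodular network $T(K_k)$.
\end{itemize}
For $K_0$, take a connected $8Q$-regular graph with all labels equal to $1/Q$.

Suppose $K_k$ is built. Let $K$ be a finite connected cover of $K_k$ with large girth; such covers exist because free groups are residually finite. Mark a vertex of $K$ with degree at most $8Q+3$ and label at most $1$. The weight of the non-trivial walks from $*$ to $*$ is bounded by the tail of a convergent series, so it is at most $1/8$ when the girth is large.

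In $K^{m,s}$, layers $0,\dots,13m$ contain at most $2N_{13m}$ vertices, while the copies of $K$ contain $|K|N_{13m}$. Call a vertex \emph{affected} if it lies in the former layers, or within distance $\max_{j\le k}n_j$ of a marked vertex. The proportion of affected vertices tends to $0$ as $|K|\to\infty$, uniformly in $m$. Above an unaffected vertex, the probabilities $p_{n_j}(x,x)$, $j\le k$, are the same as in $T(K_k)$. We fix $K$ so large that the requirements for $j\le k$ persist and that $2/|K|<2^{-k-1}$.

Every vertex $x$ above a copy of $K$ is within distance $r=\operatorname{diam}(K)+1$ of a vertex $v$ above layer $13m$. Hence
$$
p_{n+2r}(x,x)\ge\Delta^{-2r}p_n(v,v)\qquad\text{for all }n.
$$
Since $r$ does not depend on $m$, Proposition \ref{prop:scale} provides $m$, $s$ and $n_{k+1}$ such that \eqref{eq:good} holds with $j=k+1$ at all these vertices $x$. We set $K_{k+1}=K^{m,s}$.

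By compactness, the networks $T(K_k)$ have a subsequential local limit, which is unimodular. The inequalities $p_n(o,o)\le2^{-n}$ and \eqref{eq:good} define closed events. By the Borel--Cantelli lemma, the limit almost surely satisfies the former for all $n$, and the latter for all large $j$. Together they force $n_j\to\infty$. Thus, almost surely,
\begin{equation}\label{eq:limsup}
\rho(G)=\frac12\qquad\text{and}\qquad\limsup_{n\to\infty}n^\alpha2^np_n(o,o)=\infty .
\end{equation}
We pass to an ergodic component \cite[Sec.~4]{AL} on which \eqref{eq:limsup} holds. This gives the second assertion.

Suppose that the first assertion fails for this component. Then \eqref{eq:bubble} gives $\mathcal B=O(\theta^{-4/3+\eps})$, and Proposition \ref{prop:quenched} gives $\|b(o)\|_{1/2}=O(\theta^{-7/9+\eps/3})$. As in the proof of Theorem \ref{th:upper}, it follows that $n^\alpha2^np_n(o,o)\to0$ almost surely, because $\alpha<11/9+\eps/3$. This contradicts \eqref{eq:limsup}.
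\end{proof}

\section{Discussion and remaining questions}

Theorems \ref{th:upper} and \ref{th:lower} identify the annealed and quenched exponents for the class of bounded unimodular networks. Several finer points are not settled here.
\begin{itemize}
\item Our example for the exponent $11/9$ needs real loop weights, in order to tune a percolation close to criticality. We have not proved that $11/9$ is optimal among unweighted graphs.
\item For fixed $\Delta$ and $\rho_0$, Theorem \ref{th:upper} gains a power $n^{-c}$. The optimal value of $c$ as a function of these parameters is unknown.
\item It would be useful to have natural conditions, weaker than transitivity, under which $\E[b(o)]$ and $\|b(o)\|_{1/2}$ are comparable. By Proposition \ref{prop:quenched}, such conditions would restore the exponent $3/2$.
\item Corollary \ref{cor:finite} keeps $\theta$ fixed. A version in which $\theta$ decreases with the size of the graph would bear on the multiplicity problem of \cite{JTYZZ} for expanders.
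\end{itemize}

\appendix
\section{Periodic regular graphs}

We show here that the annealed exponent cannot be improved for simple random walk on regular graphs, as long as the constant is required to depend only on the degree and on $\rho_0$. A loop contributes $1$ to the degree.

Let $d$ be a large multiple of $4$, let $k=d/2$, and let $h\ge2$. Take a rooted tree of depth $h$ in which the root has $k$ children and every other inner vertex has $d-1$. Join the leaves by a $(d-1)$-regular graph, and pass to the universal cover. Finally, add $k$ loops at each vertex of the set $S$ of lifts of the root.

The resulting graph $G_h$ is $d$-regular. Rooted above a uniform vertex of the finite graph, it is unimodular, and $\mathbb P(o\in S)\ge d^{-h}$. Distinct points of $S$ are at distance greater than $2h$.

\begin{prop}\label{prop:regular}
For every $\beta>2/3$ there exists $d$ such that $\rho_h:=\rho(G_h)\le3/4$ for all large $h$, and
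$$
\sup_{\theta>0}\ \theta^{-\beta}\,\E\,\mu_o([\rho_h-\theta,\rho_h])\xrightarrow[h\to\infty]{}\infty .
$$
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:regular}]
We may assume $\beta<1$. Constants depend only on $d$ and $\beta$. For $0<\zeta\le1/(k-1)\le3/d$, put
$$
\lambda=\frac{\zeta^{-1}+(d-1)\zeta}{d},\qquad t=\frac{k\zeta}{1+\zeta}\in(0,1],\qquad \kappa=\frac\zeta{1-\zeta^2}.
$$
The Green function of the $d$-regular tree at $\lambda$ is $\kappa\,\zeta^{\operatorname{dist}(x,y)}$.

The graph $G_h$ is obtained from this tree by replacing $k$ branches with $k$ loops at each point of $S$. A branch contributes $-\zeta$ to the Schur complement of $H$, and a loop contributes $-1$. So the replacement amounts to subtracting $k(1-\zeta)\one_S=(t/\kappa)\one_S$ from $H$. By the resolvent expansion, the Green function of $G_h$ restricted to $S\times S$ is
\begin{equation}\label{eq:expansion}
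\kappa\sum_{j\ge0}t^jZ^{j+1},\qquad\text{where}\quad Z=\big(\zeta^{\operatorname{dist}(x,y)}\big)_{x,y\in S}.
\end{equation}
In particular, $t\|Z\|<1$ implies $\lambda\ge\rho_h$.

We bound $\|Z\|$ by Haagerup's argument \cite{Haagerup}. Orient the regular tree towards an end, and let $U_i$ map $\one_x$, for $x\in S$, to the indicator of the $i$-th ancestor of $x$. Two points of $S$ never have the same $h$-th ancestor, so $\|U_i\|^2\le(d-1)^{(i-h)_+}$. Entrywise, $0\le Z-I\le\sum_{i+j>2h}\zeta^{i+j}U_i^*U_j$. For such $i,j$ we have $(i-h)_++(j-h)_+\le i+j-h$. Therefore
$$
\|Z-I\|\le\sum_{n>2h}(n+1)(3/d)^nd^{(n-h)/2}\le Ch\big(9d^{-3/2}\big)^h=:\eps_h .
$$

It follows that $\rho_h$ is at most the value of $\lambda$ at $t=1-\eps_h$. The value of $\lambda$ at $t=1$ tends to $1/2$ as $d\to\infty$, so $\rho_h\le3/4$ for large $d$ and $h$.

Now take $t=1-2\eps_h$. Since $d\lambda/dt<0$ near $t=1$, we have $\lambda-\rho_h\ge c\eps_h$. By \eqref{eq:expansion}, $g(x,x)\ge\kappa/(1-t)$ for $x\in S$, and hence
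$$
\E[g(o,o)]\ge c\,d^{-h}/\eps_h .
$$
Let $\Lambda$ be the supremum in the statement. Integrating by parts,
$$
\E[g(o,o)]=\frac1d\,\E\int\frac{\mu_o(du)}{\lambda-u}\le C\Lambda(\lambda-\rho_h)^{\beta-1}\le C\Lambda\,\eps_h^{\beta-1}.
$$
Thus $\Lambda\ge c\,d^{-h}\eps_h^{-\beta}$, which tends to infinity as soon as $d^{3\beta/2-1}>9^\beta$.
\end{proof}

\end{document}
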